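# Quaternionic quasideterminants and ordinary minors

Claude

*Autonomous unpublished manuscript*

## Introduction

Gelfand and Retakh [GR] introduced quasideterminants as a replacement for determinants over noncommutative rings. For a matrix of order $n$ with free entries, every formula for a quasideterminant contains at least $n-1$ nested inversions [Re].

Over the quaternions, one division by a real number is enough. Gelfand, Retakh and Wilson [GRW, Theorem 3.3] found the explicit formula

$$
\nu(A^{ij})\,|A|_{ij}=\sum_B(-1)^{K(B)-1}\nu(B^c)\,\pi_{ij}(B),
$$

which involves norms $\nu$ and double permanents $\pi_{ij}$ of submatrices of $A$ (see also [GGRW, Section 2.2]). This note gives a direct proof of it.

No proof is written out in [GRW], but a recurrence recorded there indicates an induction on $n$. This is the simplest earlier argument known to us. One expands $|A|_{ij}$ in inverses of smaller quasideterminants. One converts these inverses to conjugates, using a factorization of the norm at every pivot, and then reverses and reindexes the monomials. Finally one passes from generic matrices to all matrices, since the smaller quasideterminants need not exist even for the identity matrix of order $3$.

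We show that the formula is the permutation expansion of a single ordinary determinant. When quaternions are written as complex $2\times2$ matrices, each entry of the left-hand side is a minor of order $2n-1$. Each term of this minor contains a path, and collecting the terms with the same path gives the right-hand side. The proof needs no induction, no genericity assumption, and no property of quasideterminants beyond their definition.

The complex representation of quaternionic matrices goes back to Study [S]; see [As] for a survey. The idea of following paired indices through an expansion is also known. It underlies the expression of Moore's determinant as a Pfaffian [Dy, Me]. Kenyon [Ke] used that expression to write determinants with $2\times2$ blocks as sums over systems of loops, and Douglas, Kenyon and Shi [DKS] treated blocks of any size. A related expansion of the norm is [GGRW, Theorem 2.1.2]. Our contribution is to apply this idea to a minor of odd order, following only its one open path and leaving the loops unexpanded. We do not use any of these expansion theorems.

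The same proof works for $2\times2$ matrices over any commutative ring, and hence for all quaternion algebras.

## I. Preliminaries

### 1.1. Quaternions

Write a quaternion as $h=\alpha+\mathbf j\beta$ with $\alpha,\beta\in\mathbb C$, so that $\bar h=\bar\alpha-\mathbf j\beta$. The standard embedding of $\mathbb R$-algebras $\theta:\mathbb H\to M(2,\mathbb C)$ gives

$$
\theta(h)=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},
\qquad
\theta(\bar h)=\begin{pmatrix}\bar\alpha&\bar\beta\\ -\beta&\alpha\end{pmatrix}.
$$

Label the rows and columns of $\theta(h)$ by $1,-1$, in this order, and write $h[s,t]$ for its $(s,t)$ entry. The second matrix above is the adjugate of the first:

$$
\bar h[t,s]=st\;h[-s,-t]. \tag{1.1}
$$

For a quaternionic matrix $A=(a_{pq})$, let $\theta(A)$ be the complex matrix with blocks $\theta(a_{pq})$. Its entry in row $(p,s)$ and column $(q,t)$ is $a_{pq}[s,t]$. The map $\theta$ preserves sums, products and inverses of matrices.

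We call the adjacent rows $(p,1)$, $(p,-1)$ *twins*, and likewise the adjacent columns $(q,1)$, $(q,-1)$.

### 1.2. Quasideterminants

Let $A$ be square. Submatrices keep the row and column labels of $A$. Deleting row $i$ and column $j$ leaves a matrix $A^{ij}$. Let $r$ and $c$ be the deleted row and column, each without the entry $a_{ij}$.

**Definition 1.1.** The quasideterminant $|A|_{ij}$ is defined when $A^{ij}$ is invertible, and then

$$
|A|_{ij}=a_{ij}-r\,(A^{ij})^{-1}c .
$$

The empty matrix counts as invertible and has determinant $1$. Thus $|A|_{ij}=a_{ij}$ for a matrix of order $1$.

### 1.3. Norms of quaternionic matrices

We need Schur's formula for complex matrices, with $P$ square and $S$ invertible:

$$
\det\begin{pmatrix}P&U\\ V&S\end{pmatrix}=\det S\cdot\det(P-US^{-1}V). \tag{1.2}
$$

To prove it, subtract $US^{-1}$ times the lower block row from the upper one.

**Definition 1.2.** The norm of a square quaternionic matrix $A$ is $\nu(A)=\det\theta(A)$.

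This number is real, because the complex conjugate of $\theta(A)$ is the similar matrix $\theta(\mathbf jA\mathbf j^{-1})$.

*Remark.* This is the norm of [GRW, Section 4.3]. There it is defined for generic matrices by $\nu(h)=h\bar h$ and $\nu(A)=\nu(|A|_{11})\nu(A^{11})$, and is extended by continuity. The function $\det\theta$ is continuous, satisfies the first equation by inspection, and satisfies the second by (1.2).

## II. Quaternionic quasideterminants

### 2.1. Double permanents

Fix a quaternionic matrix $A$ of order $n$ and an entry $a_{ij}$. Call a pair of sequences $I=(i_1,\dots,i_k)$, $J=(j_1,\dots,j_k)$ in $\{1,\dots,n\}$ *admissible* if $i_1=i$, $j_1=j$, and neither sequence has repetitions. Put

$$
m_{I,J}=a_{i_1j_2}\,\bar a_{i_2j_2}\,a_{i_2j_3}\cdots\bar a_{i_kj_k}\,a_{i_kj_1},
$$

with $m_{I,J}=a_{ij}$ for $k=1$.

**Definition 2.1** [GRW]. Let $B$ be a square submatrix of $A$ containing $a_{ij}$. Its double permanent $\pi_{ij}(B)$ is the sum of $m_{I,J}$ over the admissible pairs in which $I$ lists the rows of $B$ and $J$ lists its columns.

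Write $K(B)$ for the order of $B$, and $B^c$ for the submatrix formed by the remaining rows and columns of $A$.

### 2.2. The main formula

**Theorem 2.2** [GRW, Theorem 3.3]. *Whenever $|A|_{ij}$ is defined,*

$$
\nu(A^{ij})\,|A|_{ij}=\sum_B(-1)^{K(B)-1}\nu(B^c)\,\pi_{ij}(B), \tag{2.1}
$$

*where $B$ runs over the square submatrices of $A$ containing $a_{ij}$.*

*Proof.* Fix $s,t\in\{1,-1\}$. We compare the $[s,t]$ entries of the two sides.

Delete row $(i,-s)$ and column $(j,-t)$ from $\theta(A)$, and put row $(i,s)$ and column $(j,t)$ first. This gives

$$
N=\begin{pmatrix}a_{ij}[s,t]&u\\ v&\theta(A^{ij})\end{pmatrix},
$$

where $u$ is row $s$ of $\theta(r)$ and $v$ is column $t$ of $\theta(c)$. By (1.2), $\det N$ is the $[s,t]$ entry of the left-hand side of (2.1).

Now expand $\det N$ as a sum over bijections $\sigma$ from its rows to its columns. Given $\sigma$, form a graph on the rows and columns of $N$ by joining each row to its image and joining each pair of twins. Row $(i,s)$ and column $(j,t)$ have degree $1$, and all other vertices have degree $2$. So the component of row $(i,s)$ is a simple path ending at column $(j,t)$, along which the two kinds of edges alternate. Writing each row of this path above its image, we obtain an array

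$$
\begin{pmatrix}
(i,s)&(i_2,-s_2)&(i_2,s_2)&\cdots&(i_k,-s_k)&(i_k,s_k)\\
(j_2,t_2)&(j_2,-t_2)&(j_3,t_3)&\cdots&(j_k,-t_k)&(j,t)
\end{pmatrix}. \tag{2.2}
$$

Here $I=(i,i_2,\dots,i_k)$, $J=(j,j_2,\dots,j_k)$ is an admissible pair and $s_l,t_l=\pm1$. For $k=1$ the array is just $(i,s)$ above $(j,t)$.

Conversely, fix any array of this form, and let $B$ be the submatrix of $A$ with rows $I$ and columns $J$. The rows and columns of $N$ missing from (2.2) are those of $\theta(B^c)$. The bijections with path (2.2) are obtained by matching these remaining rows and columns arbitrarily.

To add up their terms, move the rows and columns in (2.2) to the front, in the order shown. Moving two adjacent twins together is an even permutation, so only the order within each pair affects the sign. The rows $(i_l,-s_l),(i_l,s_l)$ contribute $-s_l$, and the columns $(j_l,t_l),(j_l,-t_l)$ contribute $t_l$. The entries selected by (2.2) now lie on the diagonal, followed by the block $\theta(B^c)$. Hence the terms of $\det N$ with path (2.2) add up to

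$$
\Big(\prod_{l=2}^k(-s_lt_l)\Big)\;
a_{ij_2}[s,t_2]\;a_{i_2j_2}[-s_2,-t_2]\;a_{i_2j_3}[s_2,t_3]\cdots a_{i_kj}[s_k,t]\;\nu(B^c).
$$

By (1.1), this equals

$$
(-1)^{k-1}\nu(B^c)\;
a_{ij_2}[s,t_2]\;\bar a_{i_2j_2}[t_2,s_2]\;a_{i_2j_3}[s_2,t_3]\cdots\bar a_{i_kj_k}[t_k,s_k]\;a_{i_kj}[s_k,t].
$$

Summing over all $s_l,t_l$ is matrix multiplication, and gives $(-1)^{k-1}\nu(B^c)\,m_{I,J}[s,t]$. Summing over all admissible pairs then shows that $\det N$ is the $[s,t]$ entry of the right-hand side of (2.1). $\square$

**Example 2.3.** For $n=2$ and $i=j=1$, the minor $\det N$ has six terms. Two have $k=1$ and four have $k=2$. They give the two summands in

$$
\nu(a_{22})\,|A|_{11}=\nu(a_{22})\,a_{11}-a_{12}\bar a_{22}a_{21}.
$$

For $n=3$ the terms split as $120=24+4\cdot8+4\cdot16$. These groups give one monomial $m_{I,J}$ of length $1$, four of length $3$, and four of length $5$.

### 2.3. Inverse matrices and norms

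Let $Q_{ij}$ be the right-hand side of (2.1), and let $Q^*$ be the matrix whose $(j,i)$ entry is $\overline{Q_{ij}}$.

**Corollary 2.4.** *For every square quaternionic matrix $A$, we have $AQ^*=Q^*A=\nu(A)E$, where $E$ is the identity matrix.*

*Proof.* The expansion $\det N=Q_{ij}[s,t]$ did not use the invertibility of $A^{ij}$. Also, bringing row $(i,s)$ and column $(j,t)$ to the front took even permutations. So the cofactor of $\theta(A)$ at row $(i,-s)$ and column $(j,-t)$ is $st\,Q_{ij}[s,t]$, which equals $\overline{Q_{ij}}[-t,-s]$ by (1.1). Thus $\theta(Q^*)$ is the adjugate of $\theta(A)$. $\square$

In particular, $\nu(A)=\sum_j a_{ij}\overline{Q_{ij}}$, and the right-hand side involves only norms of smaller matrices. Repeated substitution expresses every norm as a polynomial in the $a_{pq}$ and $\bar a_{pq}$ with integer coefficients. Both sides of (2.1) are therefore such polynomials.

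Other formulas for the inverse, using noncommutative determinants of matrices built from $AA^*$ and $A^*A$, appear in [Ky] and [GW].

## III. Other algebras with anti-involutions

Let $\Lambda$ be a commutative ring and $R=M(2,\Lambda)$, with the adjugate as the anti-involution $h\mapsto\bar h$. For $A\in M(n,R)$, let $\nu(A)\in\Lambda$ be its determinant as a matrix of order $2n$. Formulas (1.1) and (1.2) hold over $\Lambda$. So Theorem 2.2 and Corollary 2.4 hold over $R$ with the same proofs.

A quaternion algebra over any field embeds in $M(2,\Lambda)$ for a splitting field $\Lambda$. Its conjugation becomes the adjugate, and $\nu$ becomes the reduced norm. Both results therefore hold for every quaternion algebra, split or not, without the topological assumption made in [GRW, Section V].
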